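\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\cG}{\check G}
\newcommand{\cT}{\check T}
\newcommand{\cL}{\check L}
\newcommand{\cQ}{\check Q}
\newcommand{\cg}{\check{\mathfrak g}}
\newcommand{\tX}{\widetilde X}
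\newcommand{\ts}{\tilde\sigma}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\tPer}{\widetilde{\mathrm{Per}}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\title{Langlands duality for $(A,B,A)$-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An anti-holomorphic involution of a compact Riemann surface determines an $(A,B,A)$-brane of $G$-Higgs bundles. Baraglia and Schaposnik conjectured that its Langlands dual is the corresponding brane for the dual group. We compute the dual under the Betti geometric Langlands equivalence. Over the irreducible local systems we prove the conjecture for $GL(n,\C)$ and every involution, and for every reductive group when the involution is free, except for groups with an $\mathfrak{sl}_2$ factor in genus $2$. For the component defined by a handlebody we prove it for every reductive group, over the whole stack of local systems.
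\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space of $G$-Higgs bundles on a compact Riemann surface $\Sigma$ of genus $g\ge2$ is both a hyperk\"ahler manifold and an integrable system \cite{H1,H2}. The systems of $G$ and of its Langlands dual group $\cG$ are dual torus fibrations \cite{HT,DP}. Kapustin and Witten \cite{KW} explained the geometric Langlands correspondence as the resulting mirror symmetry, which should carry branes for $G$ to branes for $\cG$.

Baraglia and Schaposnik \cite{BS1} showed that an anti-holomorphic involution $f$ of $\Sigma$ acts on Higgs bundles, and that its fixed locus $\CL_G$ is a brane of type $(A,B,A)$. They conjectured that the dual of $\CL_G$ is $\CL_{\cG}$ (see also \cite{BS2}). Their evidence was a duality between subtori of the smooth Hitchin fibres in type $A$. They also related the brane to the $3$-manifold
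\[
M=(\Sigma\times[-1,1])/\big((x,t)\sim(f(x),-t)\big).
\]
Biswas, Garc\'ia-Prada and Hurtubise \cite{BGH} later compared the components of the two fixed loci, and Gaiotto and Witten \cite[Section 6]{GW} studied the duality through gauge theory on $M$.

The geometric Langlands equivalence is now a theorem \cite{GLC}, also in the Betti form proposed in \cite{BZN}, so the conjecture has an exact meaning. The brane $\CL_G$ is the conormal bundle of the stack $R$ of real $G$-bundles. In the microlocal dictionary \cite{NZ}, pairing it with a sheaf $\CF$ on $\Bun_G$ means taking the cohomology of $\CF$ along $R$. The \emph{dual brane} is the complex of quasi-coherent sheaves, on the stack of $\cG$-local systems, that represents this pairing. Its fibre at a local system is the cohomology along $R$ of the corresponding Hecke eigensheaf. We set this up in Sections \ref{sec:real}--\ref{sec:GL}. As a stack, $\CL_{\cG}$ is $\Hom(\Gamma,\cG)/\cG$, where $\Gamma$ is the orbifold fundamental group of $\Sigma/f$. In Section \ref{sec:dual} we prove:

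\medskip
\noindent{\bf Theorem \ref{thm:main}.} Suppose that $f$ has no fixed points, or that $G=GL(n,\C)$. If $g=2$, suppose also that $\mathfrak g$ has no factor $\mathfrak{sl}_2$. Then over the irreducible local systems the dual of $\CL_G$ is, up to a shift, the direct image of a line bundle on $\CL_{\cG}$.
\medskip

When $f$ has fixed points, $\CL_{GL(n,\C)}$ is equipped here with an explicit sign local system. This twist is needed already for $n=1$. In the presence of fixed points $M$ is a handlebody, and the flat connections on $M$ form a component of the brane. For this component we obtain in Section \ref{sec:hand} a result with no restriction on the group, the genus $g\ge 2$ or the local system:

\medskip
\noindent{\bf Theorem \ref{thm:hand}.} Suppose that $f$ has fixed points, and let $G$ be any connected reductive group. Over the whole stack of local systems, the dual of the handlebody component of $\CL_G$ is, up to a shift, the direct image of a line bundle on $\Hom(\pi_1M,\cG)/\cG$. The line bundle is trivial if $G$ has connected centre.
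\medskip

In particular, a Hecke eigensheaf with irreducible eigenvalue has non-zero cohomology along the flat unitary connections on $M$ exactly when its eigenvalue extends over $M$. Corollary \ref{cor:eigen} computes this cohomology.

The proof has three parts. In Section \ref{sec:hecke} we lift $f$ to Hecke modifications, which shows that the dual brane lives on $\CL_{\cG}$. In Sections \ref{sec:eis}--\ref{sec:mult} we pair the brane with Eisenstein series and show that the dual has rank one near suitable reducible local systems. In Section \ref{sec:det} we show that the Chern class of the determinant bundle acts on the dual side as the Goldman Poisson bracket. This class vanishes on $R$, and so the rank of the dual brane cannot jump.

Several ideas come from earlier work. Viewing a period as an object whose Langlands dual is to be found follows Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV}. The closest result of this kind is that of Chen and Wang \cite{CW} for the Gross--Prasad period, which is complex algebraic. They too combine local connections with the computation of one fibre, although they obtain both by other means. The orbit decomposition in Section \ref{sec:eis} is modelled on Galois periods of classical Eisenstein series \cite{JLR}. That a deformation of a module with Lagrangian support yields a connection is familiar from deformation quantisation \cite{BGKP}.

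Some cases are not covered. When $f$ has fixed points and $G\neq GL(n,\C)$, we treat only the handlebody component. We also take fixed points in the sense of stacks. If some central element is not a square in the centre, the fixed set in the coarse moduli space can have further, pseudo-real, components, which we do not consider.

\section{Real bundles and the brane $\CL_G$}\label{sec:real}

Throughout, $\Sigma$ is connected of genus $g\ge2$. We write $\bar x=f(x)$, denote the fixed circles of $f$ by $C_1,\dots,C_r$, and let $\Sigma^\circ$ be their complement. The group $G$ is connected and reductive, $\rho$ is the conjugation defining a compact form $G_u$, and $T\subset B$ are a $\rho$-stable maximal torus and a Borel subgroup.

\subsection{Real bundles}
A \emph{real structure} on a holomorphic $G$-bundle $P$ is an anti-holomorphic involution $\tau$ of $P$ covering $f$, with $\tau(ph)=\tau(p)\rho(h)$ for $h\in G$. After a choice of $\tau$-invariant reduction to $G_u$, a real bundle becomes an $f$-equivariant $G_u$-bundle with an invariant connection. Real bundles are the real points of a real form of the smooth stack $\Bun_G$. The involution of \cite{BS1} is the lift of this real structure to $T^*\Bun_G$, so its fixed points form the conormal bundle of the stack of real bundles.

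We say that $P$ has \emph{compact type} if $\tau$ has a fixed point over every fixed point of $f$. Equivalently, the equivariant $G_u$-bundle is pulled back from $\Sigma/f$.

A real $GL(n,\C)$-bundle is a vector bundle $E$ with a non-degenerate hermitian pairing $E\otimes\overline{f^*E}\to\CO$. Along $C_j$ this is a hermitian form of some signature $(p_j,q_j)$. Let $E_j^-\subset E|_{C_j}$ be a maximal negative subbundle; the space of choices is contractible. The line bundle $\det E_j^-$ has two square roots up to isomorphism. This defines a double cover of the stack of real bundles, and hence a sign local system $\xi_j$.

We treat three cases together. Each specifies a stack $i:R\to\Bun_G$ and a rank one local system $\xi$ on $R$.
\begin{itemize}
\item[(I)] $r>0$, $G$ is arbitrary, $R$ consists of the real bundles of compact type, and $\xi$ is trivial.
\item[(II)] $r=0$, $G$ is arbitrary, $R$ consists of all real bundles, and $\xi$ is trivial.
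\item[(III)] $r>0$, $G=GL(n,\C)$, $R$ consists of all real bundles, and $\xi=\xi_1\otimes\dots\otimes\xi_r$.
\end{itemize}
In all cases $R$ maps to the neutral component of $\Bun_G$. In (I) and (II) this holds because $H_2(\Sigma/f,\Z)=0$, and in (III) because $\deg E=-\deg E$. For a Levi subgroup $L\supset T$, we write $R_L$ for the stack of real $L$-bundles whose induced $G$-bundle lies in $R$, and we pull $\xi$ back to it.

\subsection{Representations}
Fix $x_0\in\Sigma^\circ$ and put $\pi=\pi_1(\Sigma,x_0)$. The orbifold fundamental group $\Gamma$ of $\Sigma/f$ is an extension of $\Z_2$ by $\pi$. Each $C_j$ gives a conjugacy class of reflections $\gamma_j\in\Gamma$. The quotient of $\Gamma$ by the reflections is $\pi_1(\Sigma/f)=\pi_1M$. If $r>0$, this group is free of rank $g$ and $\pi$ maps onto it.

Let $Y=\cG^{2g}$, and let $X=Y\times_{\cG}\{1\}$ be the derived fibre of the product of commutators. The stack of local systems is $\Loc=X/\cG$, with projection $p:X\to\Loc$. Put
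\[
\tX=\Hom(\pi_1M,\cG)\ \text{ in case (I)},\qquad \tX=\Hom(\Gamma,\cG)\ \text{ in cases (II) and (III)}.
\]
These are classical affine schemes, and the first is open and closed in $\Hom(\Gamma,\cG)$. A point $\ts\in\tX$ over $\sigma\in X$ is called an \emph{extension} of $\sigma$. We call $\sigma$ \emph{irreducible} if it lies in no proper parabolic subgroup, and write $\tX^{\rm irr}$ for the set of extensions of irreducible points.

\begin{defn}
A point $\sigma\in X$ is \emph{generic toral} if it has a $\cT$-valued extension and its monodromy on each component of $\Sigma^\circ$ is Zariski dense in $\cT$.
\end{defn}

Since $b_1(\Sigma/f)=g>0$, any $\cT$-valued point of $\tX$ acquires a generic toral restriction after a twist by a very general unitary homomorphism $\pi_1M\to\cT$. Two extensions of a generic toral $\sigma$ differ on $\Gamma\setminus\pi$ by an element centralising $\sigma$. So all extensions are $\cT$-valued, and in cases (II) and (III) they form a torsor under the $2$-torsion subgroup $\cT[2]$.

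\begin{lem}\label{lem:tangent}
Let $\ts$ extend $\sigma$. In cases {\rm(II)} and {\rm(III)}, assume that $\sigma$ is irreducible or generic toral. Then $\tX$ is smooth at $\ts$, and $\tX\to Y$ is unramified there. The normal space is isomorphic to $\cg^{\oplus g}$ as a representation of any torus centralising $\ts$. Moreover $H^1(\Gamma,\cg_{\ts})\subset H^1(\Sigma,\cg_\sigma)$ is Lagrangian for the cup product defined by any non-degenerate invariant symmetric form on $\cg$.
\end{lem}

\begin{proof}
The group $H^k(\Gamma,\cg_{\ts})$ is the $f$-invariant part of $H^k(\Sigma,\cg_\sigma)$. As $f$ reverses orientation, both eigenspaces in $H^1$ are isotropic. This gives the last claim.

In case (I), $\tX\to Y$ is a closed embedding $\cG^g\subset\cG^{2g}$, and the other claims are clear. In the remaining cases $f$ acts trivially on $H^0(\Sigma,\cg_\sigma)$, and so by $-1$ on $H^2$. Hence $H^2(\Gamma,\cg)=0$, and $Z^1(\Gamma,\cg)\to Z^1(\pi,\cg)$ is injective. Let $U\subset\cg$ be a weight space of the torus. The Lefschetz number of $f$ on $H^*(\Sigma,U)$ is zero, because the fixed set is a union of circles. So $H^*(\Gamma,U)$ has Euler characteristic $(1-g)\dim U$, and $\dim Z^1(\Gamma,U)=g\dim U$.
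\end{proof}

\section{The Langlands equivalence and the dual brane}\label{sec:GL}

Sheaves on $\Bun_G$ and on $R$ are complexes of sheaves of $\C$-vector spaces in the analytic topology, and all functors are derived. We fix a theta characteristic $K_\Sigma^{1/2}$, which identifies the half-twisted sheaves of \cite{GLC} with ordinary ones. For $\sigma\in X$ let
\[
\CK_\sigma=\CO_X\otimes_{\CO_Y}\C_\sigma .
\]
This is a perfect complex on $X$ supported at $\sigma$.

\subsection{The equivalence}
We use the following known results.

\smallskip
(L1) \cite{GLC,NY} There is an equivalence
\[
\A=\A_G:\mathrm{IndCoh}_{\rm Nilp}(\Loc)\longrightarrow\mathrm{Shv}_{\rm Nilp}(\Bun_G),
\]
whose source contains $\QCoh(\Loc)$ as the subcategory generated by perfect complexes. For a representation $V$ of $\cG$, let $S_V$ be its Satake sheaf \cite{MV}. The Hecke transform $H_{V,x}\CF$ at $P$ is the cohomology of $S_V\otimes\CF(P')$ over the modifications $P'$ of $P$ at $x$. We normalise it so that $P'=P(\mu x)$ when $G$ is a torus and $V$ has weight $\mu$. Then $\A$ takes the tensor product with the tautological local system $\CV$ on $\Loc\times\Sigma$ to $H_V$, compatibly with several points and with fusion.

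\smallskip
(L2) An object on which the centre of $\cG$ acts by the character $k\in\pi_1(G)$ goes to a sheaf on the component $-k$ of $\Bun_G$. For $G=T$, each component has the form $J\times BT$ with $J$ an abelian variety. On it, $\A(p_*\CK_\sigma)$ is up to a shift the direct image from $J$ of the rank one local system $\CE_\sigma$ of class field theory. This satisfies $\CE_\sigma(P(\nu x))=\CE_\sigma(P)\otimes\sigma^\nu_x$, where $\sigma^\nu=\nu\circ\sigma$.

\smallskip
(L3) Let $Q$ be a parabolic subgroup with Levi subgroup $L$ and nilradical $\mathfrak u$, and let $\cQ=\cL\ltimes\check U$ be its dual. Let $\chi$ be the sum of the roots in $\mathfrak u$, viewed as a central cocharacter of $\cL$. It has positive weights on $\check{\mathfrak u}$, and we let $e$ be their sum. Define $\Eis_!$ by $*$-pullback and $!$-pushforward along $\Bun_L\leftarrow\Bun_Q\to\Bun_G$. Define $\Eis^{\rm spec}$ by pullback and ind-coherent pushforward along $\Loc_{\cL}\leftarrow\Loc_{\cQ}\to\Loc$; this pushforward takes $\QCoh(\Loc_{\cQ})$ into $\mathrm{IndCoh}_{\rm Nilp}(\Loc)$ \cite[Section 13]{AG}. For $\CG\in\QCoh(\Loc_{\cL})$ supported at a closed point,
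\[
\A_G\,\Eis^{\rm spec}(\CG)\cong\Eis_!\,\A_L(\CG\otimes\mathcal R),
\]
up to a shift depending only on the component of $\Bun_L$. Here $\mathcal R$ is a line bundle of $\chi$-weight $(g-1)e$, which accounts for the $\rho$-shift by $K_\Sigma$. This is \cite[III, Theorem 14.2.2]{GLC}. It is proved there in the de Rham setting. The objects above have restricted variation, and on such objects the de Rham and Betti functors agree under the Riemann--Hilbert correspondence \cite[I]{GLC}.

\smallskip
(L4) If $\sigma$ is irreducible, then $\A(p_*\CK_\sigma)$ is cuspidal \cite[III]{GLC}. On each component of $\Bun_G$, all cuspidal sheaves vanish outside one quasi-compact open set \cite[Proposition 1.4.6]{DG}.

\smallskip
(L5) On a chart of finite type, all objects of $\mathrm{Shv}_{\rm Nilp}(\Bun_G)$ are locally constant along one algebraic stratification. The stalk at any point is corepresented by a compact object \cite[Appendix G]{AGKRRV}.

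\subsection{The dual brane}
A quasi-compact algebraic piece of $R$ is a quotient $Z/H$, with $Z$ semi-algebraic and $H=GL(N,\R)$. Its compactly supported cohomology is obtained from that of $Z$ by taking homotopy coinvariants of $H$, with the usual shift and orientation twist. On $R$ we take the colimit over quasi-compact open sets. We use base change, excision and the projection formula freely. Put
\[
\Per(\CF)=\RG_c(R,\xi\otimes i^*\CF).
\]
This functor preserves colimits. Since $\QCoh(\Loc)$ is self-dual, we can make the following definition.

\begin{defn}
The \emph{dual brane} is the object $\CD\in\QCoh(\Loc)$ with
\[
\Per(\A\CG)=\RG(\Loc,\CD\otimes\CG)\qquad\text{functorially in }\CG\in\QCoh(\Loc).
\]
\end{defn}

We regard $\CD$ as an equivariant $\CO_X$-module. For ind-coherent $\CG$ on $X$ with nilpotent singular support, put $\tPer(\CG)=\Per(\A p_*\CG)$. For $\CG\in\QCoh(X)$ this equals $\CD\otimes_{\CO_X}\CG$. In particular
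\[
F(\sigma):=H^*\tPer(\CK_\sigma)=H^*(\CD\otimes_{\CO_Y}\C_\sigma)
\]
is the fibre of $\CD$ as a complex on the smooth variety $Y$. We write $\Per_L$ and $F_L(\sigma)$ for the same constructions with $R_L$. Call a complex \emph{pseudo-coherent} if it is bounded above with coherent cohomology.

\begin{lem}\label{lem:finite}
Let $R'\subset R$ be a quasi-compact, locally closed, real algebraic substack. The object $\CD_{R'}$ defined with $R'$ in place of $R$ is pseudo-coherent.
\end{lem}

\begin{proof}
By (L5), a stalk of $\A\CG$ has the form $\Hom(\CG_0,\CG)$ with $\CG_0$ a coherent complex. So it is represented by $\mathcal Hom(\CG_0,\CO)$, which is coherent because $\Loc$ is Gorenstein. Write $R'=Z/H$. A finite decomposition of $Z$ into open simplices, adapted to the stratification, filters $\RG_c(Z,\xi\otimes\CF)$ by finitely many shifted stalks, naturally in $\CF$. So this functor is also represented by a coherent complex $\CD_Z$. Up to a fixed shift, $\CD_{R'}$ is the realisation of a bar construction with terms $\CD_Z\otimes H_*(H)^{\otimes k}$. Only finitely many terms contribute to each degree, and none to large degrees.
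\end{proof}

\section{Action on Hecke modifications}\label{sec:hecke}

In this section we show that functions on $\tX$ act on $\CD$. Let $\CH\to\Sigma$ be the stack of triples $(x,P,P')$, with $P\in R$ and $P'$ a modification of $P$ at $x$. By base change,
\[
\Per(H_{V,x}\CF)=\RG_c\big(\CH_x,\ \xi(P)\otimes S_V\otimes\CF(P')\big).
\]
By (L1) these complexes form a local system on $\Sigma$. All constructions below are made on the kernels $\xi\otimes S_V$, so they are functorial in $\CF$.

\subsection{The flip}
Let $x\in\Sigma^\circ$. The real structure turns $P'$ into a modification $\bar P'$ of $P$ at $\bar x$. Performing both modifications gives a real bundle $P''$, and $P'$ is a modification of $P''$ at $\bar x$. We define the \emph{flip}
\[
\varphi(x,P,P')=(\bar x,P'',P').
\]
It is an involution of $\CH|_{\Sigma^\circ}$ which covers $f$ and does not change $P'$. It preserves $\xi$, because $P''=P$ along the fixed circles. It also preserves relative position, since conjugation and reversal each replace a coweight $\mu$ by $-w_0\mu$.

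For irreducible $V$, let $\theta_V:\varphi^*S_V\to S_V$ be the isomorphism that is the identity of the constant sheaf on the open stratum. Extend it additively to all $V$. We obtain involutive isomorphisms
\begin{equation}\label{eq:theta}
\theta_V:\Per(H_{V,x}\CF)\cong\Per(H_{V,\bar x}\CF),\qquad x\in\Sigma^\circ .
\end{equation}
In the same way we can flip a modification at two points $x,y$ of a disc that is disjoint from its conjugate.

\begin{lem}\label{lem:compact}
In case {\rm(I)}, let the points range over a small closed half-disc whose diameter lies on a fixed circle. The flip at one or two points extends to a homeomorphism on the support of the Satake sheaves. It is the identity when the points are fixed by $f$.
\end{lem}

\begin{proof}
First, a real modification of $P$ at a fixed point is trivial. Indeed, choose a real coordinate $t$, a real trivialisation, and an embedding $G\subset SL(N,\C)$ taking $G_u$ into $SU(N)$. The modification given by a loop $u(t)$ is real only if $u(\bar t)^*u(t)$ is regular. For real $t$ its trace is $\sum|u_{ab}(t)|^2$, so $u$ is regular.

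Now consider chains $P\dashrightarrow P'\dashrightarrow P''$ of bounded modifications, the first at the given points and the second at their conjugates, such that the real structure of $P$ extends to $P''$. The last condition is closed. So this space is proper over the space of pairs $(P,P')$, and by symmetry over the space of pairs $(P'',P')$. By the first paragraph both projections are bijective. They are therefore homeomorphisms.
\end{proof}

\begin{lem}\label{lem:fusion}
Let $S_{V,V'}$ be the fusion sheaf for modifications at two points $x,y$. The isomorphism $\theta_V\boxtimes\theta_{V'}$, defined for $x\ne y$, extends over the diagonal and restricts there to $\theta_{V\otimes V'}$.
\end{lem}

\begin{proof}
On local Hecke stacks the flip is the anti-holomorphic map $(P\dashrightarrow P')\mapsto(\bar P'\dashrightarrow\bar P)$, which does not involve the real structure of $P$. The isomorphism extends because $S_{V,V'}$ is a middle extension. On the diagonal it differs from $\theta_{V\otimes V'}$ by an element of $\mathrm{Aut}_{\cG}(V\otimes V')$ that depends only on $G$, $V$ and $V'$.

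We may therefore compute this element in the situation of Lemma \ref{lem:compact}, with $V$ and $V'$ irreducible. The Satake sheaves are locally acyclic over the base. So over the closed half-disc they are the direct images of their restrictions to the interior, and all our isomorphisms extend to the boundary. Over a fixed point, or over two distinct fixed points, we obtain automorphisms of simple perverse sheaves which are the identity on the open stratum. These are the identity. By local acyclicity the same holds when the two fixed points collide. Thus both isomorphisms are the identity at a fixed point of the diagonal.
\end{proof}

\subsection{Crossing a fixed circle}
Let $x$ approach a fixed point from one side. Then (\ref{eq:theta}) tends to an automorphism $m$ of $\Per(H_{V,x}\CF)$, and from the other side it tends to $m^{-1}$. So (\ref{eq:theta}) extends across the circle if and only if $m^2=1$. In case (I), the proof of Lemma \ref{lem:fusion} shows that $m=1$.

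In case (III), take for $V$ the dual of the standard representation. A point of $\CH_x$ is then a subsheaf $E'\subset E$ of colength one. For fixed $x$, let $\ell\subset E_x$ be the line orthogonal to the image of $E'$. Write $\CH_x=\CH^+\sqcup\CH^-\sqcup\CH^0$ according as $\ell$ is positive, negative or null.

\begin{lem}\label{lem:sign}
The closed subset $\CH^0$ contributes zero to $\Per(H_{V,x}\CF)$, and $m$ acts by $\pm1$ on the contribution of $\CH^\pm$. In particular $m^2=1$.
\end{lem}

\begin{proof}
Let $t$ be a real coordinate at $x$. If $\ell$ is null, then $E'$ has a local frame in which the pairing is $\mathrm{diag}(t,-t,\pm1,\dots,\pm1)$. The real bundles that contain $E'$ and induce this pairing form a circle,
\[
E_\phi=E'+\CO\cdot t^{-1}(1,e^{i\phi},0,\dots,0).
\]
The bundle $E_\phi$ is obtained from $E_0$ by regluing a disc around $x$ by $\mathrm{diag}(1,e^{i\phi},1,\dots,1)$. The boundary of the disc meets the fixed circle in two points, and the second frame vector is negative at exactly one of them. So the clutching function of $\det E^-$ winds once with $\phi$, and $\xi$ has monodromy $-1$. Since $\CF(E')$ is constant on these circles, $\CH^0$ contributes zero.

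Near a point of $\CH^\pm$, and for $x$ near the fixed circle, we can write locally $E=L\oplus L^\perp$ and $E'=L(-x)\oplus L^\perp$. Here $L$ is a non-degenerate line subbundle depending continuously on the data. Then $E''=L(\bar x-x)\oplus L^\perp$. So, from either side, the flip extends to a homeomorphism on the complement of $\CH^0$, and it is the identity on $\CH^\pm$.

A frame of $L(\bar x-x)$ that is continuous in $x$ is obtained from a frame of $L$ by multiplying by $(t-t(x))/(t-\overline{t(x)})$. This function winds once along the fixed circle. So the identification $\xi(E'')=\xi(E)$ used in (\ref{eq:theta}) tends to $-1$ if $L$ is negative, and to $+1$ if $L$ is positive.
\end{proof}

\begin{prop}\label{prop:action}
The action of functions on $X$ extends to an equivariant action of the algebra $\CO(\tX)$ on the functor $\tPer$, by natural transformations up to homotopy. In particular $\CO(\tX)$ acts on $\CD$ in the derived category of $\CO_X$-modules, and each $H^k(\CD)$ is a quasi-coherent sheaf on $\tX/\cG$.
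\end{prop}

\begin{proof}
For $x\ne y$, the flip at both points is the composite of the flips at $x$ and at $y$, in either order. By Lemma \ref{lem:fusion} and local constancy, $\theta_{V\otimes V'}$ is therefore the composite of $\theta_V$ and $\theta_{V'}$ in either order. In case (III), the relation $m^2=1$ thus passes from one faithful representation to all. So in every case (\ref{eq:theta}) makes $x\mapsto\Per(H_{V,x}\CF)$ an $f$-equivariant local system. This gives an action $\Theta_V$ of $\Gamma$ on $\Per\circ H_{V,x_0}$, in which reflections act by $m$.

Let $\mathsf E$ be the ring of homotopy classes of endomorphisms of $\tPer$. Since $\Per(H_{V,x_0}\A p_*\CG)=\tPer(\CG)\otimes V$, each $\Theta_V(\gamma)$ is a matrix over $\mathsf E$, and
\[
\Theta_{V\otimes V'}(\gamma)=(\Theta_V(\gamma)\otimes1)(1\otimes\Theta_{V'}(\gamma))=(1\otimes\Theta_{V'}(\gamma))(\Theta_V(\gamma)\otimes1).
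\]
For $\gamma\in\pi$ the entries are the tautological functions on $X$, which are central. As $\Gamma$ is generated by $\pi$ and one more element, all the entries generate a commutative subring $\mathsf E_0$. By Tannaka duality, $\Theta$ is a homomorphism $\Gamma\to\cG(\mathsf E_0)$, and in case (I) it kills the reflections. This is a ring homomorphism $\CO(\tX)\to\mathsf E_0$. It is equivariant because $\Theta_V$ is defined over $\Loc$.
\end{proof}

\section{Eisenstein series and $\CL_G$}\label{sec:eis}

We now estimate the fibre of $\CD$ at reducible points. With the notation of (L3), we consider two situations:
\begin{itemize}
\item[(a)] we are in case (I), and $\sigma\in\tX$ is an irreducible representation into $\cL$;
\item[(b)] $\sigma$ is generic toral, $Q=B$ and $L=T$.
\end{itemize}

\subsection{A filtration}
Let $X_{\cQ}$ and $X_{\cL}$ be the analogues of $X$, with projection $q:X_{\cQ}\to X_{\cL}$. Let $\CK^Q$ and $\CK^L$ be the analogues of $\CK_\sigma$. We view sheaves on $X_{\cQ}$ as sheaves on $X$.

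Let $\C^*$ act through $\chi$. If $\CG$ is $\C^*$-equivariant, then $p_*\CG=\bigoplus_k(p_*\CG)_k$. The $k$-th summand is the direct image from $X/\C^*$ of $\CG$ twisted by the character $-k$. The resulting grading of $F(\sigma)$ is its grading by $\chi$-weights. Put $E_k=\Eis^{\rm spec}((p_*\CK^L)_k)$.

\begin{lem}\label{lem:filt}
The complex $\CK_\sigma$ has a finite filtration whose pieces are shifts of $q^*\CK^L$ twisted by characters of weight at most $e$, with weight $e$ occurring once. The object $(p_*q^*\CK^L)_k$ has an exhaustive increasing filtration which starts with $E_k$ and whose other pieces are objects $E_{k'}$ with $k'>k$.
\end{lem}

\begin{proof}
The derived scheme $\cQ\times_{\cG}\{1\}$ has homology $\Lambda^j(\cg/\check{\mathfrak q})^*=\Lambda^j\check{\mathfrak u}$. Its Postnikov filtration filters $\CK_\sigma$ by the complexes $\CK^Q\otimes\Lambda^j\check{\mathfrak u}[j]$. The Koszul resolution of $\sigma$ in the fibre of $\cQ^{2g}\to\cL^{2g}$ filters $\CK^Q$ by the complexes $q^*\CK^L\otimes\Lambda^j(\check{\mathfrak u}^{2g})^*[j]$. This proves the first claim.

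By base change, $E_k$ is the direct image of the twist of $q^*\CK^L$ from $X_{\cQ}/(\C^*\ltimes\check U)$. Taking the direct image from $X_{\cQ}/\C^*$ instead amounts to tensoring first with $\CO(\check U)$. This representation has an exhaustive filtration which starts with the constants and continues with characters of negative weight.
\end{proof}

The \emph{degree} of an $L$-bundle, or of a $Q$-reduction $s$, will mean the degree of the associated vector bundle $\mathfrak u_s$. Put $\mathcal A_d=\A_L((p_*\CK^L)_d)$. By (L2) it is supported in degree $d$, and by (L3), up to a shift,
\begin{equation}\label{eq:eis}
\A(E_k)=\Eis_!(\mathcal A_{k-(g-1)e}).
\end{equation}
By base change, $\Per(\Eis_!\mathcal A_d)$ is the compactly supported cohomology of $\xi\otimes\mathcal A_d$ on the stack of pairs $(P,s)$, where $P\in R$ and $s$ is a $Q$-reduction of degree $d$.

\subsection{Reductions of real bundles}
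The real structure turns $s$ into a reduction $\bar s$ to the opposite parabolic $\rho(Q)$. Call $(P,s)$ \emph{transverse} if $s$ and $\bar s$ are opposite at the generic point of $\Sigma$. This is an open condition.

\begin{lem}\label{lem:degree}
A transverse pair has degree at most $0$, and the transverse pairs of degree $0$ form the stack $R_L$. In case {\rm(I)} every pair is transverse. In that case every $P\in R$ is therefore semistable, and $R$ is quasi-compact.
\end{lem}

\begin{proof}
The bundles $\mathfrak u_s$ and $\mathfrak u_{\bar s}$ have the same degree $d$. The Killing form pairs them non-degenerately exactly where $s$ and $\bar s$ are opposite. For a transverse pair its determinant is a non-zero section of a line bundle of degree $-2d$. So $d\le0$, with equality exactly when $s$ and $\bar s$ are opposite everywhere. In that case their intersection is a real $L$-bundle, which determines the pair.

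In case (I), take a $\tau$-fixed point of a fibre of $P$. As $G_u$ acts transitively on $G/Q$, we may take it to lie in $s$. It then lies in $\bar s$ too, so the two reductions are opposite there. This also shows that $R_L$ consists of the $L$-bundles of compact type.
\end{proof}

For the remaining pairs we use the following construction. Let $H\supset T$ be a connected subgroup of $G$, and let $\nu$ be a cocharacter of $T$ with non-negative weights on $\mathfrak h$. Then $t^\nu H[[t]]t^{-\nu}\subset H[[t]]$. So a bundle $P$ with an $H$-reduction near $x$ has a well-defined modification $P(\nu x)$, again with an $H$-reduction. The map $P\mapsto P(\nu x)$ is a fibration whose fibre is the complex affine space $H[[t]]/t^\nu H[[t]]t^{-\nu}$.

\begin{lem}\label{lem:vanish}
In situation {\rm(b)}, the compactly supported cohomology of $\xi\otimes\CE_\sigma$ on the non-transverse pairs is zero.
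\end{lem}

\begin{proof}
Stratify the pairs by the type $\lambda\in X_*(T)$ of the $T$-bundle of $s$, and by the generic relative position $w$ of the Borel subgroups defined by $s$ and $\bar s$. The Pl\"ucker coordinates map each stratum to a symmetric power of $\Sigma$, giving a divisor whose support $D$ is the set where the position is not $w$. By base change we may fix this divisor. Let $Z_\lambda$ be the resulting stack.

Outside $D$, the two Borel subgroups reduce $P$ to their intersection $H$. Let $\nu$ be the sum of the positive coroots of the first Borel subgroup and those of the second. It has non-negative weights on $\mathfrak h$, and it is non-zero because the two are not opposite. Being symmetric in $s$ and $\bar s$, it is preserved by the real structure. For $x\in\Sigma^\circ\setminus D$ we therefore get a map
\[
Z_\lambda\to Z_{\lambda+2\nu},\qquad P\mapsto P(\nu x+\nu\bar x),
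\]
which preserves $\xi$ and is a fibration in complex affine spaces. Up to a shift, it gives an isomorphism
\[
H^*_c(Z_{\lambda+2\nu},\xi\otimes\CE_\sigma)\cong H^*_c(Z_\lambda,\xi\otimes\CE_\sigma)\otimes\sigma^\nu_x\otimes\sigma^\nu_{\bar x}
\]
of local systems in $x$. The left side is constant. But $\sigma^\nu\otimes f^*\sigma^\nu\cong\sigma^{2\nu}$ has non-trivial monodromy on each component of $\Sigma^\circ\setminus D$. So the cohomology vanishes.
\end{proof}

\begin{prop}\label{prop:weights}
In situations {\rm(a)} and {\rm(b)}, the $\chi$-weights of $F(\sigma)$ lie in $[-ge,ge]$. The part of weight $ge$ is isomorphic to $F_L(\sigma)$, up to a shift independent of $\sigma$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:degree} and \ref{lem:vanish} and by (L2), only transverse pairs contribute to $\Per(\Eis_!\mathcal A_d)$. So this complex is zero for $d>0$. For $d=0$ it is $\Per_L(\mathcal A_0)$, whose cohomology is $F_L(\sigma)$. By (\ref{eq:eis}) and Lemma \ref{lem:filt}, the weights of $\tPer(q^*\CK^L)$ are at most $(g-1)e$, and those of $F(\sigma)$ are at most $ge$. In both, the extreme part is $F_L(\sigma)$. The lower bound follows by using the opposite parabolic, which replaces $\chi$ by $-\chi$.
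\end{proof}

\subsection{Unstable bundles}
In cases (II) and (III) the stack $R$ need not be quasi-compact. The same construction controls its unstable part.

\begin{prop}\label{prop:coh}
In case {\rm(I)} the complex $\CD$ is pseudo-coherent. In all cases it is pseudo-coherent over the irreducible locus, and over the local ring of any generic toral point.
\end{prop}

\begin{proof}
The first claim follows from Lemmas \ref{lem:finite} and \ref{lem:degree}. For the others, let $\Bun^\delta$ be the Harder--Narasimhan stratum of type $\delta$, and $R^\delta$ its preimage in $R$. By Lemma \ref{lem:finite} and Nakayama's lemma, it suffices to prove that $\RG_c(R^\delta,\xi\otimes\A p_*\CK_\sigma)=0$ for all $\delta$ outside a finite set independent of $\sigma$. For irreducible $\sigma$ this is (L4).

Let $\sigma$ be generic toral. By Lemma \ref{lem:filt} we may replace $\A p_*\CK_\sigma$ by $\Eis_!\CE_\sigma$. For all but finitely many $\delta$ in the neutral component, some simple root has $\langle\alpha,\delta\rangle>2g-2$. Let $Q'$ be the proper parabolic whose Levi subgroup $L'$ has the simple roots with $\langle\alpha,\delta\rangle\le2g-2$. Bundles in $\Bun^\delta$ have a canonical $Q'$-reduction, which any real structure preserves. The bundle of nilradicals has no $H^1$, so $\Bun^\delta$ is a gerbe with unipotent group over a stratum of $\Bun_{L'}$.

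Let $\nu$ be the sum of the coroots in the nilradical of $Q'$, and put $\psi_x(P)=P(\nu x+\nu\bar x)$. This is a fibration in complex affine spaces, both as a map $\Bun^\delta\to\Bun^{\delta+2\nu}$ and as a map $R^\delta\to R^{\delta+2\nu}$. It covers an isomorphism of strata of $\Bun_{L'}$. Hence every sheaf on $\Bun^\delta$ is a pullback under $\psi_x$, and $\psi_x^*\psi_{x!}$ is a shift.

Now stratify the $B$-reductions of $P\in\Bun^\delta$ by their type $\lambda$ and their generic position relative to the $Q'$-reduction, and fix the divisor where that position degenerates. Let $\mathcal S_{\delta,\lambda}$ be the corresponding contribution to $\Eis_!\CE_\sigma$ on $\Bun^\delta$. For $x$ and $\bar x$ outside the divisor, $\psi_x$ lifts to an affine fibration between these spaces of reductions, by the construction above applied to the intersection of the two parabolics. The lift changes the $T$-bundle by $\nu'x+\nu'\bar x$, where $\nu'\ne0$ is a Weyl conjugate of $\nu$. So, up to a shift,
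\[
\psi_x^*\mathcal S_{\delta+2\nu,\lambda+2\nu'}\cong\mathcal S_{\delta,\lambda}\otimes\sigma_x^{\nu'}\otimes\sigma_{\bar x}^{\nu'},
\]
in a family over $x$. Apply $\RG_c(R^\delta,\xi\otimes-)$. The left side becomes constant in $x$, and we conclude as in Lemma \ref{lem:vanish}.
\end{proof}

\section{Multiplicity one}\label{sec:mult}

Proposition \ref{prop:weights} bounds the weights of $F(\sigma)$. We now see that the action of $\CO(\tX)$ forces $F(\sigma)$ to fill this whole range.

\subsection{The structure of a fibre}
Remain in situation (a) or (b), and let $\hat\CO$ be the completed local ring of $Y$ at $\sigma$. By Lemma \ref{lem:tangent}, $\CO(\tX)\otimes_{\CO(Y)}\hat\CO$ is the product of regular quotients $\hat\CO/I_{\ts}$, one for each extension, and of a ring with empty closed fibre. Proposition \ref{prop:action} splits $\CD\otimes\hat\CO$ accordingly. Let $\hat\CD_{\ts}$ be the summand for $\ts$, and $F(\ts)$ the cohomology of its fibre. Then $F(\sigma)=\bigoplus_{\ts}F(\ts)$, and $\CO(\tX)$ acts on $F(\ts)$ by evaluation at $\ts$.

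The algebra $\mathrm{Ext}^*_Y(\C_\sigma,\C_\sigma)=\Lambda^*T_\sigma Y$ acts on $F(\ts)$. Choose a $\chi$-stable complement $N$ to $T_{\ts}\tX$ in $T_\sigma Y$.

\begin{lem}\label{lem:free}
We have $F(\ts)\cong\Lambda^*N\otimes F_0(\ts)$, where $F_0(\ts)$ has $\chi$-weight zero. Hence
\begin{equation}\label{eq:count}
\dim F_L(\sigma)=2^{g\dim L}\sum_{\ts}\dim F_0(\ts).
\end{equation}
If $\dim F_0(\ts)=1$, then $\hat\CD_{\ts}$ is a shift of $\hat\CO/I_{\ts}$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:coh}, we can represent $\hat\CD_{\ts}$ by a minimal complex of finite free modules, bounded above, with differential $d$. Choose generators $t_1,\dots,t_k$ of $I_{\ts}$ dual to a basis $\partial_1,\dots,\partial_k$ of $N$. Each $t_a$ acts by zero in the derived category, so $t_a=[d,h_a]$ for some $h_a$. The vector $\partial_b$ acts on the fibre by $\iota_b=\partial_bd$. Differentiating gives $[\iota_b,h_a]=\delta_{ab}$ on the fibre, with graded commutators. Therefore
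\[
[\iota_k,\dots,[\iota_1,h_1\cdots h_k]\dots]=1.
\]
By Higman's criterion, $F(\ts)$ is projective over $\Lambda^*N$, and hence free.

By Lemma \ref{lem:tangent}, the extreme weights of $\Lambda^*N$ are $\pm ge$, each with multiplicity $2^{g\dim L}$. So Proposition \ref{prop:weights} forces $F_0(\ts)$ to have weight zero, and gives (\ref{eq:count}).

Suppose that $\dim F_0(\ts)=1$. The last two terms of the minimal complex then have ranks $k$ and $1$. So its top cohomology is $\hat\CO/J$, where $J\supset I_{\ts}$ is a proper ideal with $k$ generators. Since the $t_a$ have independent differentials, $J=I_{\ts}$. The map from $\hat\CD_{\ts}$ to its top cohomology induces on fibres a map of free $\Lambda^*N$-modules of rank one, which is non-zero on the socle. It is therefore an isomorphism on fibres, and so an isomorphism.
\end{proof}

\subsection{The torus}
Let $l=\dim T$. The operators $\Theta$ of Section \ref{sec:hecke} are also defined for $R_T$, and we write $\Theta^T_\mu$ for the one attached to a weight $\mu$.

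\begin{lem}\label{lem:torus}
Let $\sigma$ have a $\cT$-valued extension, and let $\Pi$ be the set of components of $R_T$ on which $\xi\otimes\CE_\sigma$ is trivial. Up to a fixed shift, $F_T(\sigma)=\bigoplus_\Pi H^*((S^1)^{gl})$. In case {\rm(I)}, $|\Pi|=1$. In cases {\rm(II)} and {\rm(III)}, $|\Pi|=2^l$, and there is $\gamma\in\Gamma\setminus\pi$ such that $\Theta^T_\mu(\gamma)$ has trace zero on $F_T(\sigma)$ for all $\mu\notin2X_*(T)$.
\end{lem}

\begin{proof}
All the data are products, so let $T=\C^*$. Then $R_T=\Hom(\Gamma,U(1))\times BU(1)$. Each component of the first factor is a torus with fundamental group $H^1(\Sigma/f,\Z)\cong\Z^g$, and (L2) gives the first claim. The monodromy of $\CE_\sigma$ along $u\in H^1(\Sigma/f,\Z)$ is, up to inversion, the value of $\sigma$ on the cycle Poincar\'e dual to the pullback of $u$. This cycle maps to zero in $H_1(\Sigma/f)$, because the fundamental class of $\Sigma$ maps to zero. So in cases (I) and (II) every component lies in $\Pi$.

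In case (I) there is one component. In case (II) there are two, distinguished by the Chern class in $H^2(\Sigma/f,\Z)=\Z_2$. The flip is translation by $\CO(\mu x-\mu\bar x)$, whose class is $\mu$ modulo $2$. For odd $\mu$ and any $\gamma\notin\pi$, the operator $\Theta^T_\mu(\gamma)$ thus exchanges the two summands.

In case (III) the components are labelled by the signs $\epsilon_j$ of the pairing on the circles $C_j$. The group $H^1(\Sigma/f,\Z)$ is generated by the classes dual to arcs joining two circles $C_j$ and $C_k$, possibly equal. Along such a class $\xi$ has monodromy $\epsilon_j\epsilon_k$. The corresponding cycle is the double of the arc, which is a product of two reflections. So $\CE_\sigma$ has monodromy $\ts(\gamma_j)\ts(\gamma_k)$. Hence $\Pi$ consists of the two sign vectors $\pm(\ts(\gamma_j))_j$. By Lemma \ref{lem:sign}, $\Theta^T_\mu(\gamma_j)$ acts on the summand of $\epsilon$ by $\epsilon_j^\mu$. So we can take $\gamma$ to be any reflection.
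\end{proof}

\begin{rem}
The proof shows why $\xi$ is needed. Without it, for $G=\C^*$ and $r\ge2$, the dual brane would vanish on every component of $\CL_{\cG}$ on which two of the $\ts(\gamma_j)$ differ.
\end{rem}

\subsection{Generic toral points}
In cases (II) and (III) several branches of $\tX$ pass through a generic toral point. We separate them by taking traces.

\begin{prop}\label{prop:mult}
Let $\ts$ extend a generic toral point $\sigma$. Then $\hat\CD_{\ts}$ is $\hat\CO/I_{\ts}$, placed in a degree independent of $\ts$.
\end{prop}

\begin{proof}
It suffices to show that $\dim F_0(\ts)=1$. The degree is then fixed by Proposition \ref{prop:weights} and Lemma \ref{lem:torus}. By (\ref{eq:count}), $\sum\dim F_0(\ts)=|\Pi|$, which is the number of extensions. This settles case (I). In the other cases we must show that the dimensions are all equal.

Let $V$ be irreducible with highest weight $\mu$ and highest weight vector $v$. Let $\gamma\in\Gamma$, and let $b\in\CO(\tX)$ be the diagonal matrix coefficient of $\gamma$ at $v$. Put $d=\langle\chi,\mu\rangle$ and $k=(g-1)e+d$. We compute the trace of $\Theta_V(\gamma)$ on the total cohomology of
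\[
\Per(H_{V,x_0}\A E_k)=\Per(H_{V,x_0}\Eis_!\mathcal A_d)
\]
in two ways.

On $X_{\check B}/\check B$, the bundle $\CV_{x_0}$ is filtered by the weights of $V$. So, by the estimates in Proposition \ref{prop:weights}, the map $E_k\to(p_*q^*\CK^T)_k$ identifies our complex with the part of weight $k$ in $\tPer(q^*\CK^T)\otimes V$. This part is the top weight part of $\tPer(q^*\CK^T)$ tensored with $v$, and $\Theta_V(\gamma)$ acts on it by $b$. The first filtration of Lemma \ref{lem:filt} is defined on $X$, so it commutes with $b$. The trace is therefore that of $b$ on the weight $ge$ part of $F(\sigma)$.

On the other hand, $\Per(H_{V,x}\Eis_!\mathcal A_d)$ is a cohomology group of the stack of triples $(P,P',s)$, where $s$ is a $B$-reduction of $P'$ of degree $d$. The reduction $s$ induces one of $P$. Over a given pair $(P,s)$, the possible $P'$ are the points of the Schubert variety of $\mu$ lying in certain semi-infinite orbits. On each orbit the $T$-bundle of $P'$ is a fixed translate of that of $P$. The cohomology of $S_V$ along the orbit is constant in $(P,s)$, being equivariant under the connected group $B[[t]]$. So by Lemma \ref{lem:vanish} the triples with $(P,s)$ non-transverse contribute zero.

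The transverse triples form an open set, which the flip preserves. The degree of $s$ on $P'$ exceeds its degree on $P$ by at most $d$, with equality only for $P'=P(\mu x)$ \cite[Theorem 3.2]{MV}. By Lemma \ref{lem:degree} this open set is therefore $R_T$, and the flip restricts to the flip for $T$. Comparing the two computations gives
\begin{equation}\label{eq:trace}
2^{gl}\sum_{\ts}\dim F_0(\ts)\,\mu(\ts(\gamma))=\mathrm{tr}\big(\Theta^T_\mu(\gamma),F_T(\sigma)\big).
\end{equation}
Take $\gamma$ as in Lemma \ref{lem:torus}. The elements $\ts(\gamma)$ form a coset of $\cT[2]$, and dominant weights give all the characters of $\cT[2]$. So every non-trivial Fourier coefficient of the function $\ts\mapsto\dim F_0(\ts)$ vanishes, and the function is constant.
\end{proof}

\section{The determinant bundle}\label{sec:det}

This section proves that the rank of the dual brane is locally constant on the irreducible locus.

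Choose a faithful representation $U$ of $G$ that is the complexification of a real representation of $G_u$. The form $\kappa(\lambda,\mu)=\mathrm{tr}_U(\lambda\mu)$ on $X_*(T)$ is positive definite. Let $c\in H^2(\Bun_G,\C)$ be the first Chern class of $\det\RG(\Sigma,U_P)$. Cup product with $c$ is a natural transformation $\mathrm{Id}\to\mathrm{Id}[2]$, which we transport by $\A$ to $\QCoh(\Loc)$. On $R$ the determinant bundle is the complexification of a real line bundle. Hence $i^*c=0$, and
\begin{equation}\label{eq:czero}
\Per(c):\Per\to\Per[2]\quad\text{is homotopic to zero.}
\end{equation}

\subsection{A bivector}
Let $\sigma$ be irreducible with stabiliser $\tilde A\subset\cG$, and let $A=\tilde A/Z(\cG)$, a finite group. Commutators lie in the derived group. So $X=X'\times\mathrm{Spec}\,\Lambda$, where $X'$ is smooth at irreducible points and $\Lambda$ is an exterior algebra on $\dim Z(\cG)$ generators of degree $-1$.

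By Luna's theorem there is a smooth affine $A$-variety $W$, a slice through $\sigma$, such that $(W\times\mathrm{Spec}\,\Lambda)/\tilde A\to\Loc$ is the base change of an \'etale map to the character variety. The tangent spaces of $W$ are the groups $H^1(\Sigma,\cg)$. After shrinking $W$, the fixed locus of each $a\in A\setminus\{1\}$ has codimension $\dim H^1(\Sigma,\cg/\cg^a)\ge4$.

The transformation $c$ lifts to this chart, compatibly with direct image. Indeed, for an \'etale base change $u$ the functor $u^*u_*$ is the sum of the identity and a functor supported away from the diagonal, so $\End(u_*)=\End(\mathrm{Id})$.

Put $\CO=\CO(W)$. Decompose the direct image of the structure sheaf of $W\times\mathrm{Spec}\,\Lambda$ on the chart as $\bigoplus\CW_k$, according to the characters $k$ of $Z(\cG)$. Each $\End(\CW_k)$ lies in non-positive degrees, and $\End(\CW_0)=(\CO\rtimes A)\otimes\Lambda$. On the functor $\CW_0\otimes_\CO-$, the transformation $c$ defines a Hochschild class in
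\[
HH^2(\CO,\End\,\CW_0)=\bigoplus_{j\ge0}HH^{2+j}(\CO,\CO\rtimes A)\otimes\Lambda^{-j}.
\]
For $a\ne1$ we have $HH^2(\CO,\CO a)=0$, by the bound on the codimension. By the Hochschild--Kostant--Rosenberg theorem, the component with $j=0$ is thus a bivector field $\varpi$ on $W$. Write $\{\ ,\ \}$ for its bracket. Then $c$ is represented by a cocycle with no terms of arity $0$ or $1$, whose term of arity $2$ is $\frac12\{\ ,\ \}$.

\begin{prop}\label{prop:goldman}
The bivector $\varpi$ is dual to the cup product on $H^1(\Sigma,\cg)$ defined by a non-degenerate invariant symmetric form on $\cg$.
\end{prop}

\begin{proof}
Let $V$ and $V'$ be irreducible, with highest weights $\lambda$ and $\mu$. Consider modifications $P_0\dashrightarrow P_2$ at $(x,y)\in\Sigma^2$, with $P_0$ in the neutral component. The sheaf $S_{V,V'}$ is a direct image from each of the two convolution spaces. One records an intermediate bundle $P_1$, modified first at $x$, and the other a bundle $P_1'$, modified first at $y$. So we have a morphism
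\[
\beta=c(P_0)-c(P_1)-c(P_1')+c(P_2):\ S_{V,V'}\to S_{V,V'}[2].
\]
It vanishes away from the diagonal $\Delta$, where the alternating product of the four determinant bundles is trivial. By local acyclicity, $\Delta^!S_{V,V'}[2]=S_{V\otimes V'}$. Hence $\beta$ is the Gysin image $[\Delta]\cdot\Omega_{V,V'}$ of some $\Omega_{V,V'}\in\End_{\cG}(V\otimes V')$.

Restrict to the family in which $P_0$ is trivial and $P_2=P_0(\lambda x+\mu y)$. Along it $S_{V,V'}$ has rank one, and both convolution maps are bijective. The alternating product of determinants is $\CO(\kappa(\lambda,\mu)\Delta)$. As $[\Delta]\neq0$, the operator $\Omega_{V,V'}$ acts on the highest component of $V\otimes V'$ by $\kappa(\lambda,\mu)$. Here and below we ignore universal signs.

Now apply $\beta$ to $\CW_k$, with $k$ opposite to the central character of $V\otimes V'$. This gives an endomorphism of degree $2$ of the local system
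\[
\CW_k\otimes(\CV\boxtimes\CV')=\CW_0\otimes_\CO(\CV\boxtimes\CV')|_W
\]
on $\Sigma^2$. Restrict it to $\Sigma_1\times\Sigma_1$, where $\Sigma_1$ is the bouquet of $2g$ circles forming the $1$-skeleton. The last three terms of $\beta$ then vanish. Each is induced from a class of degree $2$ on $\Sigma_1$ or on a point, with coefficients in non-positive degrees. The first term is the pullback of the Hochschild class of $c$ along the monodromy. On a product of loops $\gamma\times\gamma'$, its component in $\CO$ is the bracket of the monodromy matrices of $\gamma$ in $V$ and of $\gamma'$ in $V'$, multiplied by their inverses. Restriction to $\Sigma_1$ is injective on $H^1$. So at each point of $W$, the image of $\varpi$ in
\[
H^1(\Sigma,\End V)\otimes H^1(\Sigma,\End V')
\]
is the $(1,1)$ K\"unneth component of $[\Delta]\cdot\Omega_{V,V'}$.

By Poincar\'e duality, that component is the map on $H^1$ induced by $\Omega_{V,V'}:(\End V)^*\to\End V'$. Embed $\cg$ in a finite sum of the $\End V$ and choose an equivariant retraction. This shows that $\varpi$ is induced by an invariant tensor $\Omega\in\cg\otimes\cg$. Since $g\ge2$, every non-zero local system has non-zero $H^1$, so $H^1(\Sigma,-)$ is faithful on representations of $\cG$. Hence $\Omega$ acts on every $V\otimes V'$ by $\Omega_{V,V'}$. Evaluating on highest weight vectors, we see that the component of $\Omega$ in $\check{\mathfrak t}\otimes\check{\mathfrak t}$ is $\kappa$. So $\Omega$ is symmetric and non-degenerate.
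\end{proof}

\subsection{Local freeness}

\begin{prop}\label{prop:locfree}
Each $H^k(\CD)$ is locally free of finite rank on $\tX^{\rm irr}$.
\end{prop}

\begin{proof}
Since $R$ lies over the neutral component, $\Per(\A\CW_0)$ is the restriction of $\CD$ to $W\times\mathrm{Spec}\,\Lambda$. Its cohomology is $H^*(\CD)|_W$. By Lemma \ref{lem:tangent}, after passing to a smaller \'etale neighbourhood, $W\times_Y\tX$ is a disjoint union of smooth closed subvarieties $W_{\ts}\subset W$ and of a part that misses $\sigma$. By Lemma \ref{lem:tangent} and Proposition \ref{prop:goldman}, each $W_{\ts}$ is Lagrangian for $\varpi$.

Fix $\ts$, let $I$ be the ideal of $W_{\ts}$, and let $(\mathsf C,d)$ be a bounded above complex of projective $\CO$-modules representing the corresponding summand of $\Per(\A\CW_0)$. By Propositions \ref{prop:action} and \ref{prop:coh}, each $H^k(\mathsf C)$ is a finite $\CO/I$-module, and each $a\in I$ has the form $a=[d,h]$ with $h$ an $\CO$-linear map.

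By (\ref{eq:czero}), the image of $c$ in $HH^2(\CO,\End_\C\mathsf C)$ is zero. Let $\eta_0$, of degree $1$, and $\eta_1:\CO\to\End^0_\C\mathsf C$ be the first components of a bounding cochain. Write $\simeq$ for equality up to a term of the form $[d,-]$. With suitable signs, for all $b,b'\in\CO$,
\[
[d,\eta_0]=0,\qquad[d,\eta_1(b)]=[b,\eta_0],\qquad b\,\eta_1(b')-\eta_1(bb')+\eta_1(b)\,b'\simeq\tfrac12\{b,b'\}.
\]
For $a=[d,h]\in I$ put $\nabla_a=\eta_1(a)-[h,\eta_0]$. This is a chain map, since $[d,[h,\eta_0]]=[a,\eta_0]$. As $h$ commutes with $b$, we find
\[
[\nabla_a,b]=[\eta_1(a),b]+[h,[d,\eta_1(b)]]\simeq[\eta_1(a),b]+[a,\eta_1(b)]\simeq\{a,b\}.
\]
Thus the vector field $\{a,-\}$ lifts to an operator on $H^k(\mathsf C)$ satisfying the Leibniz rule. It therefore preserves the Fitting ideals of this module. Since $W_{\ts}$ is Lagrangian, these vector fields span its tangent bundle. So on each component every Fitting ideal is zero or the unit ideal, and $H^k(\mathsf C)$ is locally free over $\CO/I$. The proposition follows by equivariance.
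\end{proof}

\section{Langlands duality for $\CL_G$}\label{sec:dual}

To combine Propositions \ref{prop:mult} and \ref{prop:locfree}, we must reach every component of the brane from a generic toral point. A representation is \emph{simple} if it is irreducible with central stabiliser. A bundle is \emph{regularly stable} if it is stable with only central automorphisms.

\begin{lem}\label{lem:connect}
Consider case {\rm(II)} or {\rm(III)}, and if $g=2$ assume that $\mathfrak g$ has no factor $\mathfrak{sl}_2$. The closure of each component $Z$ of $\tX^{\rm irr}$ contains an extension of a generic toral point.
\end{lem}

\begin{proof}
We first find a simple unitary point of $Z$. In a slice $W$, the non-simple points form a finite union of proper symplectic subvarieties, which cannot contain a Lagrangian. So $Z$ has a point whose restriction to $\pi$ is simple.

Let $\mathcal M$ be the manifold of conjugacy classes of simple representations. At a fixed point of $f$ in $\mathcal M$, the intertwiner is unique up to $Z(\cG)$. The obstruction to an extension is a locally constant class in $Z(\cG)/Z(\cG)^2$. So the simple part of $Z/\cG$ is a finite cover of a component of the fixed set. By \cite{BS1}, $f$ is anti-holomorphic in the complex structure of Higgs bundles, so this component lies in no proper complex analytic subset. The Higgs bundles $(P,\Phi)$ with $P$ regularly stable form a dense Zariski open set \cite{Fa}, so the component contains one. It then contains $(P,t\Phi)$ for $0\le t\le1$. At $t=0$ the representation is unitary. Its extension in $Z$ has relatively compact image, so after conjugation it is unitary too.

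This point defines a real $\cG$-bundle. Let $\check R$ be the stack of real $\cG$-bundles with the same underlying equivariant $\cG_u$-bundle. It is connected, being a quotient of an affine space of invariant connections. In $\Bun_{\cG}$, the bundles with a reduction of non-negative degree to a proper parabolic $\cQ$ have codimension at least $(g-1)\dim\check{\mathfrak u}$. Stable bundles with a non-central automorphism reduce to its centraliser, and so have codimension at least $2(g-1)$. By our hypothesis both bounds are at least $2$. So the regularly stable part of $\check R$ is connected and dense. By Ramanathan's theorem \cite{Ra}, each of its points has a unique flat unitary connection, which the real structure preserves. These points thus give a connected family of unitary representations of $\Gamma$, all lying in $Z$.

The equivariant $\cG_u$-bundle reduces to the maximal torus. Along the fixed circles in case (III) we split it into eigenlines, and the reduction extends over $\Sigma/f$ because the flag manifold is simply connected. An equivariant torus bundle has an invariant flat connection, since every invariant $2$-form is the differential of an invariant $1$-form. After a twist, $\check R$ therefore contains the bundle of a unitary generic toral point $\sigma$. Approach it by regularly stable points of $\check R$. By compactness, a subsequence of the corresponding unitary representations converges. The moduli spaces of semistable bundles and of unitary representations are homeomorphic, so the limit restricts on $\pi$ to a conjugate of $\sigma$.
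\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $f$ has no fixed points, or that $G=GL(n,\C)$, and let $R$ be the stack of all real bundles with its local system $\xi$. If $g=2$, suppose that $\mathfrak g$ has no factor $\mathfrak{sl}_2$. Then over the irreducible local systems $\CD$ is, up to a shift, the direct image of a line bundle on $\CL_{\cG}=\Hom(\Gamma,\cG)/\cG$.

In case {\rm(III)}, the part of $R$ with signatures $(p_j,q_j)$ is dual to the part of $\CL_{\cG}$ on which $\gamma_j$ has eigenvalues $1$ and $-1$ with multiplicities $p_j$ and $q_j$.
\end{theorem}

\begin{proof}
Let $Z$ be a component of the smooth scheme $\tX^{\rm irr}$. By Lemma \ref{lem:connect} and Proposition \ref{prop:mult}, $H^*(\CD)$ is one-dimensional at the generic point of $Z$, in a degree independent of $Z$. By Proposition \ref{prop:locfree}, the cohomology in that degree is a line bundle on $\tX^{\rm irr}$, and the other cohomology sheaves vanish there. This proves the first claim.

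In case (III), $\CD$ is a direct sum over signatures. The flip and the modifications of Section \ref{sec:eis} preserve the signatures. So (\ref{eq:trace}) holds for each summand separately, with $R_T$ replaced by its part of the given signature. Take $\gamma=\gamma_j$. By the proof of Lemma \ref{lem:torus}, the right side is $2^{gl}\sum\mu(\epsilon_j)$, where the $\epsilon_j\in\cT[2]$ are sign vectors of signature $(p_j,q_j)$. By independence of characters, $F_0(\ts)$ is non-zero for this summand only if $\ts(\gamma_j)$ is such a vector. The conjugacy class of $\ts(\gamma_j)$ is constant on the closure of $Z$, so the second claim follows.
\end{proof}

\begin{rem}
The hypothesis in genus $2$ is used only in Lemma \ref{lem:connect}. Without it, the $H^k(\CD)$ are still vector bundles on $\tX^{\rm irr}$, and the theorem holds on every component whose closure contains an extension of a generic toral point.
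\end{rem}

\section{The brane of a handlebody}\label{sec:hand}

We finish with case (I). By Lemma \ref{lem:degree}, a real bundle of compact type is semistable, and each of its reductions of degree zero splits. It is therefore polystable. By Ramanathan's theorem, the points of $R$ are the flat $G_u$-connections on the handlebody $M$. Since no genericity is needed in situation (a), we can now treat all local systems.

\begin{theorem}\label{thm:hand}
Suppose that $f$ has fixed points. Let $G$ be any connected reductive group, and let $R$ be the stack of real bundles of compact type. Let $j:\Hom(\pi_1M,\cG)/\cG\to\Loc$ be restriction to the boundary. Then, up to a shift, $\CD\cong j_*\mathcal N$ for a line bundle $\mathcal N$. Equivalently, up to the same shift,
\[
\RG_c(R,i^*\A\CG)\cong\RG\big(\Hom(\pi_1M,\cG)/\cG,\ \mathcal N\otimes j^*\CG\big)
\]
for all $\CG\in\QCoh(\Loc)$. If $G$ has connected centre, then $\mathcal N$ is trivial.
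\end{theorem}

\begin{proof}
By Propositions \ref{prop:action} and \ref{prop:coh}, the $H^k(\CD)$ are equivariant coherent sheaves on the irreducible variety $\tX=\cG^g$. By Proposition \ref{prop:mult}, one of them has generic rank one and the others have generic rank zero. By Proposition \ref{prop:locfree}, $\CD$ is therefore a shifted line bundle on $\tX^{\rm irr}$. As $\tX$ has codimension $g\dim G$ in $Y$, we get $\dim F(\sigma)=2^{g\dim G}$ for every irreducible $\sigma\in\tX$. This holds for every reductive group, and in particular for the Levi subgroups of $G$.

Now let $\sigma\in\tX$ have a closed orbit. It is then conjugate to an irreducible representation into a Levi subgroup $\cL$, so $\dim F_L(\sigma)=2^{g\dim L}$. The extension of $\sigma$ is unique. By Lemma \ref{lem:free}, $\dim F_0(\sigma)=1$, and every $H^k(\CD)$ is locally free on $\tX$ at $\sigma$. The set where $H^k(\CD)$ fails to be locally free is closed and invariant, and it contains no closed orbit. So it is empty, and $\CD$ is a shifted line bundle $\mathcal N$ on $\tX/\cG$.

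If $G$ has connected centre, the derived group of $\cG$ is simply connected, and so $\mathrm{Pic}(\cG^g)=0$. Then $\mathcal N$ is given by a character of $\cG$. By (L2) this character is trivial on the centre, since $R$ lies over the neutral component. Hence it is trivial.
\end{proof}

For instance, when $G$ has connected centre, the cohomology along $R$ of the Whittaker sheaf $\A(\CO)$ lies in a single degree. It is the coordinate ring $\C[\cG^g]^{\cG}$ of the character variety of $M$. For eigensheaves the two theorems give the following.

\begin{cor}\label{cor:eigen}
Let $G$ be semisimple, and assume the hypotheses of Theorem \ref{thm:main} or of Theorem \ref{thm:hand}. Let $\CF_\sigma=\A(p_*\C_\sigma)$ be the Hecke eigensheaf of an irreducible local system $\sigma$. Then, up to a shift,
\[
H^{-k}_c(R,i^*\CF_\sigma)\cong\bigoplus_{\ts}\Lambda^kH^1(M,\cg_{\ts}),
\]
where $\ts$ runs over the homomorphisms $\pi_1M\to\cG$ extending $\sigma$. In particular, the cohomology is non-zero if and only if $\sigma$ extends over $M$.
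\end{cor}

\begin{proof}
We are in case (I) or (II), so $\tX=\Hom(\pi_1M,\cG)$. The scheme $X$ is smooth at $\sigma$, and the left side is the cohomology of $\CD\otimes_{\CO_X}\C_\sigma$. Each branch of $\tX$ contributes the exterior algebra of its conormal space in $X$. By Lemma \ref{lem:tangent}, the cup product identifies that space with $H^1(\Gamma,\cg_{\ts})=H^1(M,\cg_{\ts})$.
\end{proof}

\end{document}
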